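\documentclass[12pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pk}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title[Local limit theorem for gradient fields]{A short proof of the local central limit theorem for gradient fields}
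\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be the gradient field on $[-N,N]^2\cap\Z^2$ with zero boundary values and an even, uniformly convex potential. Wu \cite{Wu} proved that the density of $\phi(0)/\sqrt{\log N}$ is uniformly within $O((\log N)^{-1/2})$ of a Gaussian density. We give a short, self-contained proof, which also improves the error to the optimal order $1/\log N$. The main tool is the Langevin dynamics in the metric of the Dirichlet form, for which a Meyers estimate holds path by path.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the height at the center of a two-dimensional random surface. Write $Q_N=[-N,N]^2\cap\Z^2$ and $\partial Q_N=\{x:|x|_\infty=N\}$, and let $E_N$ be the set of edges $e=(x,x+e_i)$ with both endpoints in $Q_N$. For such an edge put $\nabla\phi(e)=\phi(x+e_i)-\phi(x)$. The gradient field is the random function $\phi:Q_N\to\R$ which vanishes on $\partial Q_N$ and has law
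\begin{equation}\label{e.GL}
d\mu_N=\frac1{Z_N}\exp\Big(-\sum_{e\in E_N}V(\nabla\phi(e))\Big)\prod_{x\in Q_N\setminus\partial Q_N}d\phi(x).
\end{equation}
Our hypotheses on $V\in C^2(\R)$ are those of \cite{Wu}:
\begin{enumerate}
\item[(i)] $V$ is even;
\item[(ii)] $0<\lambda\le V''\le\Lambda<\infty$;
\item[(iii)] $V''$ is Lipschitz, with constant $L$.
\end{enumerate}
Throughout, $c$ and $C$ are positive constants depending only on $\lambda,\Lambda,L$.

The model goes back to Brascamp, Lieb and Lebowitz \cite{BLL}. Its macroscopic fluctuations are those of a Gaussian free field, by the work of Naddaf and Spencer \cite{NS}, Giacomin, Olla and Spohn \cite{GOS} and Miller \cite{Mi}; see \cite{BCS} for a recent extension to non-convex potentials. Quantitative results on the covariance structure were obtained in \cite{CF,AW}. For the height at a single point, Conlon and Spencer \cite{CS} bounded the third derivative of the cumulant generating function of $\phi(0)-\phi(x)$ when $\Lambda<2\lambda$, and Belius and Wu \cite{BW} obtained Gaussian tails.

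Wu \cite[Theorem 1.1]{Wu} then proved a local central limit theorem with error $C/\sqrt{\log N}$. His proof, the only one we know of, estimates the characteristic function in three ranges of frequencies. It combines Miller's harmonic coupling, the quantitative homogenization of the Helffer--Sj\"ostrand equation from \cite{AW}, a two-scale expansion, an induction over scales and a Mermin--Wagner argument. We use none of these, and obtain the following stronger form of his theorem.

\begin{theorem}\label{t.main}
Assume \textup{(i)--(iii)}, and let $g_N$ be the density of $\phi(0)/\sqrt{\log N}$ under $\mu_N$. There is a constant $\g=\g(V)\in[\frac1{2\pi\Lambda},\frac1{2\pi\lambda}]$ such that, for all $N\ge2$ and $x\in\R$,
\[
\Big|g_N(x)-\frac1{\sqrt{2\pi\g}}\,e^{-x^2/2\g}\Big|\le\frac{C}{\log N}\,e^{-cx^2}.
\]
\end{theorem}

The prefactor is printed as $1/\sqrt{2\pi}$ in \cite{Wu}; we have restored the factor $\g^{-1/2}$ which gives the limit mass one. The order $1/\log N$ is attained already by the Gaussian free field (Remark \ref{r.sharp}). The proof takes four classical facts from the literature: the Brascamp--Lieb inequality, Pr\'ekopa's theorem, the asymptotics of the potential kernel of $\Z^2$, and the Calder\'on--Zygmund inequality for the lattice Laplacian.

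The idea is to run the Langevin dynamics on the gradient $\nabla\phi$, in the Euclidean metric of the edge variables. Two solutions with the same noise then differ by a solution of the ordinary differential equation $\dot w=-P(bw-f)$. Here $P$ is the orthogonal projection onto gradients, $\lambda\le b\le\Lambda$, and $f$ is an external force. Since $P$ has norm close to one on $\ell^q$ for $q$ slightly larger than $2$, Duhamel's formula bounds $w$ in $\ell^q$. It follows that the mean gradient and the mean flux respond almost linearly to any perturbation that is small in $\ell^q$, however large it is in $\ell^2$.

We use this linearity in two ways. Raising $\phi(0)$ to height $h$ is a perturbation of size $|h|/\log N$ in $\ell^q$, so $\log g_N$ is almost a parabola. Linearity also lets us compute the covariance at scale $r$ from the response to a force much larger than the thermal fluctuations at that scale. For such a force, a crude comparison with the tilted field on a torus is accurate enough.

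Several of the ingredients are borrowed. Coupling Langevin dynamics through their noise is the method of Funaki and Spohn \cite{FS}, and preconditioning the dynamics by the inverse Laplacian is known in simulation as Fourier acceleration \cite{Bat}. The $\ell^q$ bound is the perturbation argument of Meyers \cite{Me}, which Naddaf and Spencer \cite{NS2} brought into stochastic homogenization. The use of singular integrals to control the non-Gaussian part of the height is due to Conlon and Spencer \cite{CS}. That linearization commutes with homogenization is a theme of \cite{AFK} and, for this model, of Armstrong and Dario \cite{AD}, whose approach is the closest to our Section \ref{s.var}. The comparison argument there is a quantitative form of Minty's monotonicity method \cite{Min}.

Section \ref{s.est} reduces Theorem \ref{t.main} to two lemmas, and Section \ref{s.prelim} collects the classical tools. The linearization estimate and the first lemma are proved in Section \ref{s.lin}, and the second lemma in Section \ref{s.var}.

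\section{Estimates for the density and the variance}\label{s.est}

From now on $n=\log N$ and $N\ge2$. The first lemma describes the shape of the density, and the second fixes its width.

\begin{lemma}\label{l.shape}
The even function $U=-\log g_N$ is $C^2$ and satisfies
\[
c\le U''(x)\le C,\qquad |U'(x)-U''(0)x|\le\frac{Cx^2}{n}\qquad(x\in\R).
\]
\end{lemma}

\begin{lemma}\label{l.var}
There is $\g=\g(V)\in[\frac1{2\pi\Lambda},\frac1{2\pi\lambda}]$ such that $|\var_{\mu_N}\phi(0)-\g n|\le C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $Y=\phi(0)/\sqrt n$. Integration by parts gives $\E[YU'(Y)]=1$ and $\E[Y^3U'(Y)]=3\E Y^2$. Since $xU'(x)\ge cx^2$, we get $\E Y^2\le C$ and then $\E Y^4\le C$. The two lemmas now give
\[
1=\E[YU'(Y)]=U''(0)\,\E Y^2+O(1/n)=U''(0)\,\g+O(1/n).
\]
Integrating the estimate on $U'$, we find
\[
\Big|U(x)-U(0)-\frac{x^2}{2\g}\Big|\le\frac{C(x^2+|x|^3)}n .
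\]
Both $U(x)-U(0)$ and $x^2/2\g$ are at least $cx^2$. Hence, with a smaller $c$,
\begin{equation}\label{e.ratio}
\Big|\frac{g_N(x)}{g_N(0)}-e^{-x^2/2\g}\Big|\le\frac Cn\,e^{-cx^2}.
\end{equation}
Integration in $x$ gives $1/g_N(0)=\sqrt{2\pi\g}+O(1/n)$. Also $g_N(0)\le C$, because $U''\le C$. So $g_N(0)=(2\pi\g)^{-1/2}+O(1/n)$, and the theorem follows on multiplying \eqref{e.ratio} by $g_N(0)$.
\end{proof}

\section{Preliminaries and notation}\label{s.prelim}

\subsection{Gibbs measures on affine spaces}
Let $E$ be a finite set. On $\R^E$ we use the scalar product $(\cdot,\cdot)$ and the norms $\|\cdot\|_p$ of counting measure. Products, and expressions such as $V'(\eta)$, are taken entry by entry. Let $H\subset\R^E$ be a linear subspace and $P$ the orthogonal projection onto it. Given a shift $\xi\in\R^E$ and a force $f\in\R^E$, let $\nu_{\xi,f}$ be the probability measure on $\xi+H$ with density proportional to
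\[
\exp\Big(-\sum_{e\in E}V(\eta(e))+(f,\eta)\Big).
\]
Its \emph{mean gradient} and \emph{mean flux} are
\[
m(\xi,f)=\int\eta\,d\nu_{\xi,f},\qquad j(\xi,f)=\int V'(\eta)\,d\nu_{\xi,f}.
\]
These are $C^1$ functions of $(\xi,f)$, and they vanish at $(0,0)$ because $V$ is even. We write $m^\lin$ and $j^\lin$ for their differentials at $(0,0)$. Differentiation under the integral and integration by parts along $H$ give, respectively,
\begin{equation}\label{e.basic}
m^\lin(0,f)=\cC f,\qquad P\big(j(\xi,f)-f\big)=0,
\end{equation}
where $\cC$ is the covariance matrix of $\nu_{0,0}$. By the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL}, every $C^1$ function $F$ with Euclidean Lipschitz constant $\operatorname{Lip}F$ satisfies
\begin{equation}\label{e.BL}
\var_{\nu_{\xi,f}}F\le\lambda^{-1}(\operatorname{Lip}F)^2 .
\end{equation}
In particular $0\le\cC\le\lambda^{-1}$.

\begin{lemma}\label{l.convex}
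For $\xi\perp H$ let $F(h)=-\log\int_H\exp\big(-\sum_eV(h\xi(e)+\eta(e))\big)\,d\eta$. Then $F\in C^2(\R)$ and
\[
F'(h)=(\xi,j(h\xi,0)),\qquad \lambda\|\xi\|_2^2\le F''(h)\le\Lambda\|\xi\|_2^2 .
\]
\end{lemma}

\begin{proof}
Differentiating under the integral gives the formula for $F'$, and also $F''=\E(\xi,V''(\eta)\xi)-\var(\xi,V'(\eta))\le\Lambda\|\xi\|_2^2$, with $\eta\sim\nu_{h\xi,0}$. As $\xi\perp H$, the function $\sum_eV(h\xi(e)+\eta(e))-\frac\lambda2h^2\|\xi\|_2^2$ is jointly convex in $(h,\eta)\in\R\times H$. Marginals of log-concave functions are log-concave \cite{Pr}, so $F(h)-\frac\lambda2h^2\|\xi\|_2^2$ is convex.
\end{proof}

For a subspace $K\subset H$, with orthogonal projection $P_K$ and a standard Brownian motion $W$ in $K$, consider
\begin{equation}\label{e.SDE}
d\eta_t=-P_K\big(V'(\eta_t)-f\big)\,dt+\sqrt2\,dW_t .
\end{equation}
The drift is Lipschitz. On each coset of $K$ in $\xi+H$, this is the Langevin diffusion of the conditional law of $\nu_{\xi,f}$, so it preserves $\nu_{\xi,f}$. When $K=H$, convexity shows that the $\ell^2$ distance between two solutions in $\xi+H$ with the same noise decays at least like $e^{-\lambda t}$. Comparing with a stationary solution, we see that for every integrable initial condition in $\xi+H$,
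\begin{equation}\label{e.erg}
\E\eta_t\to m(\xi,f),\qquad\E V'(\eta_t)\to j(\xi,f)\qquad(K=H,\ t\to\infty).
\end{equation}

\subsection{The box and the torus}
By \emph{the box} we mean $E=E_N$ and $H=H_N:=\{\nabla\phi:\phi=0\text{ on }\partial Q_N\}$. In this case $\nu_{0,0}$ is the law of $\nabla\phi$ under $\mu_N$. By \emph{the torus} we mean that $E$ is the edge set of $\T_M=(\Z/M\Z)^2$, $M\ge3$, and $H$ is the space of gradients of functions on $\T_M$.

In both cases the Calder\'on--Zygmund inequality gives $\|Pg\|_4\le C_0\|g\|_4$ with an absolute constant $C_0$; see Appendix \ref{s.CZ}. Since $\|Pg\|_2\le\|g\|_2$, Riesz--Thorin interpolation provides $\delta=\delta(\lambda,\Lambda)\in(0,1]$ such that, on every box and every torus,
\begin{equation}\label{e.CZ}
\|Pg\|_q\le\kappa\|g\|_q,\qquad\text{where }q:=2+2\delta,\quad\kappa:=1+\lambda/\Lambda .
\end{equation}
We fix these values of $\delta$, $q$ and $\kappa$.

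Let $\pk$ be the potential kernel of $\Z^2$, normalized by $\pk(0)=0$ and $\sum_{y\sim x}(\pk(y)-\pk(x))=\ind_{\{x=0\}}$. By \cite[Theorem 4.4.4]{LL}, there is a constant $c_\pk>0$ with
\begin{equation}\label{e.pk}
\pk(x)=\frac1{2\pi}\log|x|+c_\pk+O(|x|^{-2}).
\end{equation}
In particular $|\nabla\pk|\le C/(1+|x|)$ on the edges at $x$. Let $G$ be the Green function of the box with pole at $0$. That is, $G$ vanishes on $\partial Q_N$, and
\[
(\nabla G,\nabla\phi)=\phi(0)\qquad\text{whenever $\phi=0$ on $\partial Q_N$.}
\]
The function $G+\pk$ is harmonic inside the box, so $\nabla G=-P\nabla\pk$. The maximum principle for $G+\pk$, and \eqref{e.CZ} with $q>2$, give
\begin{equation}\label{e.G}
\|\nabla G\|_2^2=G(0)=\frac n{2\pi}+O(1),\qquad\|\nabla G\|_q\le\kappa\|\nabla\pk\|_q\le C .
\end{equation}
Since $G(0)\ge\frac14$, we also have $cn\le G(0)\le Cn$.

\begin{remark}\label{r.sharp}
For $V(t)=t^2/2$, the height $\phi(0)$ is Gaussian with variance $G(0)$, and $\g=1/2\pi$. The maximum principle gives $G(0)\ge\g n+c_\pk-o(1)$. So the error in Theorem \ref{t.main} at $x=0$ is at least $c/n$ for large $N$.
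\end{remark}

\section{Linearization of the mean gradient and flux}\label{s.lin}

\subsection{A pathwise Meyers estimate}
Let $H\subset\R^E$ be any subspace. Call a norm $\|\cdot\|_*$ on $\R^E$ \emph{admissible} if $\|Pg\|_*\le\kappa\|g\|_*$ for all $g$, and $\|g\|_*\le\|g'\|_*$ whenever $|g|\le|g'|$ entrywise. The $\ell^2$ norm is always admissible. The $\ell^q$ norm is admissible on the box and on the torus. The constants in this subsection do not depend on $E$, $H$ or the norm.

\begin{lemma}\label{l.meyers}
Let $b_t\in[\lambda,\Lambda]^E$ and $f_t\in\R^E$ be continuous in $t\ge0$, and let $w$ solve $\dot w=-P(bw-f)$ with $w_0=\xi$. For every admissible norm,
\[
\sup_t\|w_t\|_*\le C\big(\|\xi\|_*+\sup_t\|f_t\|_*\big).
\]
\end{lemma}

\begin{proof}
The function $z=w-\xi$ starts at $0$ and stays in $H$, so
\[
\dot z=-\Lambda z+P\big((\Lambda-b)z-b\xi+f\big).
\]
By Duhamel's formula, the finite quantity $S=\sup_{t\le T}\|z_t\|_*$ satisfies
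\[
S\le\frac\kappa\Lambda\Big((\Lambda-\lambda)S+\Lambda\|\xi\|_*+\sup_t\|f_t\|_*\Big).
\]
The coefficient of $S$ on the right is $1-\lambda^2/\Lambda^2<1$, and $T$ is arbitrary.
\end{proof}

\begin{proposition}\label{p.lin}
Let $\|\cdot\|_*$ be an admissible norm with $\|\cdot\|_q\le\|\cdot\|_*$. For all $\xi,f\in\R^E$ and $\theta\in\{\delta,1\}$,
\[
\|(m-m^\lin)(\xi,f)\|_2+\|(j-j^\lin)(\xi,f)\|_2\le C\big(\|\xi\|_*+\|f\|_*\big)^{1+\theta}.
\]
\end{proposition}

\begin{proof}
Put $\rho=\|\xi\|_*+\|f\|_*$ and take $K=H$ in \eqref{e.SDE}. Let $\eta^0$ be the solution with force $0$ and initial law $\nu_{0,0}$. Let $\eta$ be the solution with force $f$, the same noise, and initial value $\eta^0_0+\xi$. Their difference $w=\eta-\eta^0$ solves
\[
\dot w=-P(bw-f),\qquad w_0=\xi,\qquad b=\int_0^1V''(\eta^0+\tau w)\,d\tau .
\]
By Lemma \ref{l.meyers}, $\|w_t\|_q\le C\rho$ for all $t$, almost surely.

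Set $a=V''(\eta^0)$ and $R=(b-a)w$. By (ii) and (iii), $|b-a|\le\min\{\Lambda,L|w|\}\le C|w|^\theta$. Since $2+2\theta\ge q$,
\begin{equation}\label{e.R}
\|R_t\|_2\le C\|w_t\|_{2+2\theta}^{1+\theta}\le C\|w_t\|_q^{1+\theta}\le C\rho^{1+\theta}.
\end{equation}
Let $\hat w$ solve $\partial_t\hat w=-P(a\hat w-f)$ with $\hat w_0=\xi$. It is a linear function of $(\xi,f)$, because $a$ does not depend on them. The difference $d=w-\hat w$ solves $\dot d=-P(ad+R)$ with $d_0=0$. Lemma \ref{l.meyers} for the $\ell^2$ norm gives $\|d_t\|_2\le C\rho^{1+\theta}$.

Now $\eta-\eta^0-\hat w=d$ and $V'(\eta)-V'(\eta^0)-a\hat w=ad+R$, while $\eta^0_t$ and $V'(\eta^0_t)$ have mean zero. Therefore
\[
\|\E\eta_t-\E\hat w_t\|_2+\|\E V'(\eta_t)-\E[a_t\hat w_t]\|_2\le C\rho^{1+\theta}.
\]
The linear maps $(\xi,f)\mapsto(\E\hat w_t,\E[a_t\hat w_t])$ are bounded uniformly in $t$, by Lemma \ref{l.meyers}. So they converge along some sequence $t\to\infty$. By \eqref{e.erg}, their limit is within $C\rho^{1+\theta}$ of $(m,j)(\xi,f)$ for all $(\xi,f)$. As $\theta>0$, this limit is the differential $(m^\lin,j^\lin)$.
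\end{proof}

\subsection{Proof of Lemma \ref{l.shape}}
Let $P$ be the projection onto $H_N$, and put
\[
H^0=\{\eta\in H_N:(\nabla G,\eta)=0\},\qquad\xi=\nabla G/G(0).
\]
The gradients of the fields with $\phi(0)=h$ form the affine space $h\xi+H^0$, and $\xi\perp H^0$. Thus the density of $\phi(0)$ is proportional to $e^{-F}$, where $F$ is the function of Lemma \ref{l.convex} for the subspace $H^0$. In other words, $U(x)=F(x\sqrt n)+\text{const}$. Since $\|\xi\|_2^2=1/G(0)$ is comparable to $1/n$, that lemma gives $c\le U''\le C$.

To apply Proposition \ref{p.lin} to $H^0$ we need an admissible norm. The projection onto $H^0$ is $P^0g=Pg-(\nabla G,g)\nabla G/\|\nabla G\|_2^2$. Hence
\[
\|P^0g\|_q\le\kappa\|g\|_q+\tau\|g\|_2,\qquad\text{where }\tau=\|\nabla G\|_q/\|\nabla G\|_2 .
\]
Define $\|g\|_*=\|g\|_q+\frac\Lambda\lambda\tau\|g\|_2$. Because $1+\Lambda/\lambda=\kappa\Lambda/\lambda$,
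\[
\|P^0g\|_*\le\kappa\|g\|_q+\Big(1+\frac\Lambda\lambda\Big)\tau\|g\|_2=\kappa\|g\|_* ,
\]
so this norm is admissible. By \eqref{e.G}, $\|\xi\|_*=(1+\Lambda/\lambda)\|\nabla G\|_q/G(0)\le C/n$. Lemma \ref{l.convex} and Proposition \ref{p.lin} with $\theta=1$ yield
\[
|F'(h)-F''(0)h|=\big|\big(\xi,(j-j^\lin)(h\xi,0)\big)\big|\le C\|\xi\|_2\|h\xi\|_*^2\le Ch^2n^{-5/2}.
\]
Setting $h=x\sqrt n$ and multiplying by $\sqrt n$ gives $|U'(x)-U''(0)x|\le Cx^2/n$. \qed

\section{Asymptotics of the variance}\label{s.var}

We show that, on large scales, the covariance matrix $\cC$ of the box acts on gradients as multiplication by a constant $1/\bar a$. The constant is defined on the torus.

\subsection{The flux on the torus}
Identify $p\in\R^2$ with the edge field $p(x,x+e_i)=p_i$. On the torus $\T_M$, the measure $\nu_{p,0}$ is translation invariant. Hence $m(p,0)=p$, and $j(p,0)$ is a constant field, which we denote by $\Sigma_M(p)\in\R^2$.

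\begin{lemma}\label{l.torus}
There is $a_M\in[\lambda,\Lambda]$ such that $|\Sigma_M(p)-a_Mp|\le C|p|^{1+\delta}$ for all $p\in\R^2$.
\end{lemma}

\begin{proof}
Since $V$ is even, $\Sigma_M$ commutes with the reflections in the axes and with the exchange of coordinates. Its differential at $0$ is therefore a scalar $a_M$. The constant field $e_1$ is orthogonal to all gradients on $\T_M$, so Lemma \ref{l.convex} with $\xi=e_1$ gives $a_M\in[\lambda,\Lambda]$. By Proposition \ref{p.lin} with the $\ell^q$ norm and $\theta=\delta$,
\[
M|\Sigma_M(p)-a_Mp|\le C\big(|p|M^{2/q}\big)^{1+\delta}=CM|p|^{1+\delta}.\qedhere
\]
\end{proof}

We set
\[
\bar a=\limsup_{M\to\infty}a_M\in[\lambda,\Lambda],\qquad\g=\frac1{2\pi\bar a}.
\]

\subsection{Local comparison of the box with the torus}
Let $c_0=\frac14\min\{\lambda,\Lambda^{-1}\}$ and
\[
\Phi(\alpha,\beta)=2c_0(\alpha^2+\beta^2)-\alpha\beta .
\]
If $\beta=b\alpha$ with $b\in[\lambda,\Lambda]$, then $\alpha\beta\ge2c_0(\alpha^2+\beta^2)$. For square integrable random variables $\alpha,\beta$ related in this way, with $b$ allowed to be random, Jensen's inequality gives
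\begin{equation}\label{e.cov}
\cov(\alpha,\beta)\ge\Phi(\E\alpha,\E\beta).
\end{equation}
For a function $u$ on the vertices, let $[u](e)$ be the average of its values at the two ends of $e$. The product rule reads $\nabla(uv)=[u]\nabla v+[v]\nabla u$.

\begin{lemma}\label{l.compare}
Let $m,j$ be the mean gradient and flux of $\nu_{0,f}$ on the box, for an arbitrary force $f$. Let $M\ge2N+2$, and let $S\subset Q_N\setminus\partial Q_N$ be a square of $\ell\times\ell$ vertices. Suppose that either
\begin{enumerate}
\item[(a)] $B=S$ and $p\in\R^2$; or
\item[(b)] $B=Q_N\setminus S$ and $p=0$.
\end{enumerate}
Then
\[
\sum_{e\in E_N}[\ind_B](e)\,\Phi\big((m-p)(e),\,(j-\Sigma_M(p))(e)\big)\le C\ell^{3/2}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the coupling.} Let $\eta_0$ have law $\nu_{0,f}$ on the box, and take an independent reference field $\eta'_0$. In case (a) its law is $\nu_{p,0}$ on $\T_M$, and we regard $Q_N$ as a subgraph of $\T_M$. In case (b) its law is $\nu_{0,0}$ on the box. In both cases the restriction of $\eta'_0$ to $E_N$ is the gradient of a function on $Q_N$, with mean $p$ and mean flux $\Sigma_M(p)$. Put
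\[
K=\{\nabla g:\ g:Q_N\to\R\text{ vanishes off $B$ and is constant on }\partial Q_N\}.
\]
Subtracting the constant shows that $K\subset H_N$. In case (a), extension by zero also makes $K$ a space of gradients on $\T_M$. We may therefore run \eqref{e.SDE} along $K$ for both fields, with the same noise and with forces $f$ and $0$. The law of each field is constant in time.

\textbf{Step 2: the energy identity.} Exactly $4\ell$ edges join $B$ to its complement. Let $z\notin B$ be an endpoint of one of them. Define $u_t:Q_N\to\R$ and $J_t\in\R^{E_N}$ by
\[
\nabla u_t=\eta_t-\eta_t',\qquad u_t(z)=0,\qquad J_t=V'(\eta_t)-V'(\eta'_t).
\]
Then $\partial_t\nabla u=-P_K(J-f)\in K$ and $\partial_tu(z)=0$, so $\partial_tu$ vanishes off $B$. The mean $\E u_t$ does not depend on $t$. Consequently, the centered field
\[
k_t=\nabla\big(\ind_B(u_t-\E u_t)\big)
\]
satisfies $\dot k=-P_K(J-f)$. Moreover $k_t\in K$: in case (a) the set $B$ does not meet $\partial Q_N$, and in case (b) the function $u_t$ is constant on $\partial Q_N$. Using $\E(k_t,f)=0$, we obtain
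\[
\tfrac12\E\|k_T\|_2^2=\tfrac12\E\|k_0\|_2^2-\int_0^T\E(k_t,J_t)\,dt .
\]
The left side is nonnegative for every $T$, so there is a deterministic time $t$ at which $\E(k_t,J_t)\le1$. We fix it and drop it from the notation.

\textbf{Step 3: bulk and boundary terms.} By the product rule,
\[
1\ge\sum_e[\ind_B](e)\cov\big(\nabla u(e),J(e)\big)+\sum_e\nabla\ind_B(e)\cov\big([u](e),J(e)\big).
\]
We have $\E\nabla u=m-p$ and $\E J=j-\Sigma_M(p)$. By \eqref{e.cov}, the first sum is at least the sum in the statement.

The second sum has $4\ell$ nonzero terms. If $x$ is an endpoint of one of the corresponding edges, then $u(x)$ is a signed sum of $\eta-\eta'$ along a simple path of at most $C\ell$ edges from $z$ to $x$. Applying \eqref{e.BL} to $\eta$ and $\eta'$ separately gives $\var u(x)\le C\ell$, and likewise $\var J(e)\le C$. So the second sum is $O(\ell^{3/2})$.
\end{proof}

\subsection{The covariance at a single scale}
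Fix a smooth radial function $\chi$ on $\R^2$ with $\chi(x)=1$ for $|x|\le\frac12$ and $\chi(x)=0$ for $|x|\ge1$. Put $v_r(x)=\chi(x/r)$. For $1\le r\le N/5$ we have $\nabla v_r\in H_N$ and $\|\nabla v_r\|_2\le C$. In the rest of the section we work on the box and write
\[
A=\cC-\bar a^{-1}\mathrm{Id}.
\]

\begin{proposition}\label{p.scale}
For $1\le r\le N/5$, we have $\|A\nabla v_r\|_2\le Cr^{-\delta/16}$.
\end{proposition}

\begin{proof}
Take $M\ge2N+2$ and set
\[
s=r^{-1/16},\qquad\ell=\lceil r^{1/2}\rceil,\qquad y=sr\nabla v_r,\qquad f=a_My .
\]
The field $y$ is bounded by $Cs$ and supported on $O(r^2)$ edges. Let $m,j$ be the mean gradient and flux of $\nu_{0,f}$. We will show that $m$ is close both to $\cC f$ and to $y$. For the first claim, \eqref{e.basic} and Proposition \ref{p.lin} give
\begin{equation}\label{e.one}
\|m-\cC f\|_2\le C\|f\|_q^{1+\delta}\le Crs^{1+\delta}.
\end{equation}

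For the second, let $r'$ be the multiple of $\ell$ in $[r+1,r+1+\ell)$, so that $r'\le4r<N$. Partition $Q_N$ into the $O(r^2/\ell^2)$ squares of side $\ell$ which tile $[-r',r')^2\cap\Z^2$, and the remaining set $B_\infty$. For each square $B$, choose $x_B\in B$ and put $p_B=s\,(D\chi)(x_B/r)\in\R^2$. Since $\ell/r\le2s^\delta$, Taylor's formula and Lemma \ref{l.torus} show that, on the edges which meet $B$,
\[
|p_B-y|+|\Sigma_M(p_B)-f|\le C\big(s\ell/r+s^{1+\delta}\big)\le Cs^{1+\delta}.
\]
On these edges, Young's inequality therefore gives
\begin{equation}\label{e.young}
\Phi\big(m-p_B,\,j-\Sigma_M(p_B)\big)\ge c_0(m-y)^2-(m-y)(j-f)-Cs^{2+2\delta}.
\end{equation}
Here the term $2c_0(j-f)^2$ of $\Phi(m-y,j-f)$, and half of the term $2c_0(m-y)^2$, have absorbed the cross terms. Put $p_{B_\infty}=0$. On the edges which meet $B_\infty$ we have $y=f=0$, so \eqref{e.young} holds there without its last term.

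Multiply \eqref{e.young} by $[\ind_B]$ and sum over all edges and all parts $B$ of the partition. The weights $[\ind_B]$ add up to one on every edge. Also $(m-y,j-f)=0$ by \eqref{e.basic}, since $m-y\in H_N$. Using Lemma \ref{l.compare}(a) for the squares and Lemma \ref{l.compare}(b) for $B_\infty$, we get
\begin{equation}\label{e.two}
\|m-y\|_2^2\le C\Big(r^2s^{2+2\delta}+\frac{r^2}{\ell^2}\,\ell^{3/2}+r^{3/2}\Big)\le Cr^2s^{2+2\delta}.
\end{equation}
The last step uses $r^{-1/2}\le\ell^{-1/2}\cdot 2$ and $\ell^{-1/2}\le r^{-1/4}=s^4\le s^{2+2\delta}$.

Combining \eqref{e.one} with \eqref{e.two} and dividing by $sr$ gives
\[
\|a_M\cC\nabla v_r-\nabla v_r\|_2\le Cs^\delta,
\]
uniformly in $M$. Let $M\to\infty$ along a sequence on which $a_M\to\bar a$, and divide by $\bar a\ge\lambda$.
\end{proof}

\subsection{Proof of Lemma \ref{l.var}}
Since $\phi(0)=(\nabla G,\nabla\phi)$, \eqref{e.G} gives
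\[
\var_{\mu_N}\phi(0)=(\nabla G,\cC\nabla G)=\g n+O(1)+(\nabla G,A\nabla G).
\]
We must show that the last term is bounded. The matrix $A$ is symmetric and has norm at most $1/\lambda$, so we may assume $N\ge10$. We approximate $G$ by
\[
v=\frac1{2\pi}\int_1^{N/5}v_r\,\frac{dr}r .
\]
For $1\le|x|\le N/10$, scaling shows that $v(x)=\frac1{2\pi}\log(N/|x|)+\text{const}$. By \eqref{e.pk}, $\nabla(v+\pk)=O(|x|^{-2})$ on the edges at $x$ which lie in this annulus. The other edges of $E_N$ either contain the origin or have an endpoint $x$ with $|x|>N/10$. On them we use $|\nabla v|+|\nabla\pk|\le C/(1+|x|)$. Altogether $\|\nabla(v+\pk)\|_2\le C$ on $E_N$, and so
\[
\|\nabla v-\nabla G\|_2=\|P\nabla(v+\pk)\|_2\le C .
\]
By Proposition \ref{p.scale}, $\|A\nabla v\|_2\le C\int_1^\infty r^{-1-\delta/16}\,dr\le C$. These two bounds give
\[
(\nabla G,A\nabla G)=(\nabla v,A\nabla v)+O(1).
\]
Finally, we expand $(\nabla v,A\nabla v)$ as a double integral and use symmetry to let $A$ act on the larger of the two scales:
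\[
|(\nabla v,A\nabla v)|\le C\int_1^{N/5}\!\!\int_1^r\|\nabla v_{r'}\|_2\,\|A\nabla v_r\|_2\,\frac{dr'}{r'}\frac{dr}r\le C\int_1^\infty\frac{\log r}{r^{1+\delta/16}}\,dr\le C .
\]
This proves Lemma \ref{l.var}, and with it Theorem \ref{t.main}. \qed

\begin{remark}
Hypothesis (iii) entered only through \eqref{e.R}. If $V''$ is merely H\"older continuous with exponent $\gamma\in(0,1]$, choose $\delta\le\gamma$ and use $\theta=\gamma$ in place of $\theta=1$. Lemma \ref{l.var} is unchanged, and the error in Lemma \ref{l.shape} becomes $C|x|^{1+\gamma}n^{-(1+\gamma)/2}$. Theorem \ref{t.main} then holds with the rate $(\log N)^{-(1+\gamma)/2}$.
\end{remark}

\appendix

\section{The discrete Calder\'on--Zygmund inequality}\label{s.CZ}

Let $\nabla^*$ be the adjoint of $\nabla$, and put $P_\eps=\nabla(\eps+\nabla^*\nabla)^{-1}\nabla^*$ for $\eps>0$. The Calder\'on--Zygmund inequality on $\Z^2$ states that
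\[
\|P_\eps g\|_4\le C_0\|g\|_4
\]
for all edge fields $g\in\ell^4$, with $C_0$ independent of $\eps$. See \cite[Section 4]{BMN}, where a weighted version is proved. We recall how the bound passes to the torus and the box; for boxes it is also \cite[Theorem 4.4]{BSW}.

The symbol of $P_\eps$ is smooth, so its kernel is summable. Apply the inequality to an $M$-periodic field cut off outside a large box, divide by the volume, and let the box grow. This gives the same bound for $P_\eps$ on $\T_M$. There $P_\eps\to P$ as $\eps\to0$, which settles the case of the torus.

For the box, let $g\in\R^{E_N}$ and write $Pg=\nabla u$ with $u=0$ on $\partial Q_N$. The values of $g$ on edges contained in $\partial Q_N$ do not affect $u$, so we may set them to zero. Extend $u$ to $\tilde u$ on $\T_{4N}$ by odd reflection in the lines $x_i=\pm N$. Extend $g$ to $\tilde g$ by the rule obeyed by gradients of such odd functions. The function $\nabla^*(\tilde g-\nabla\tilde u)$ is odd and vanishes on $Q_N\setminus\partial Q_N$, so it vanishes everywhere. Thus $\nabla\tilde u$ is the projection of $\tilde g$ onto the gradients of the torus, and
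\[
4\|Pg\|_4^4=\|\nabla\tilde u\|_4^4\le C_0^4\|\tilde g\|_4^4=4C_0^4\|g\|_4^4 .
\]

\begin{thebibliography}{99}
\small

\bibitem{AD} S.~Armstrong and P.~Dario. Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models. arXiv:2203.14926, 2022.

\bibitem{AFK} S.~Armstrong, S.~J. Ferguson and T.~Kuusi. Homogenization, linearization, and large-scale regularity for nonlinear elliptic equations. \emph{Comm. Pure Appl. Math.} 74:286--365, 2021.

\bibitem{AW} S.~Armstrong and W.~Wu. $C^2$ regularity of the surface tension for the $\nabla\phi$ interface model. \emph{Comm. Pure Appl. Math.} 75:349--421, 2022.

\bibitem{Bat} G.~G. Batrouni, G.~R. Katz, A.~S. Kronfeld, G.~P. Lepage, B.~Svetitsky and K.~G. Wilson. Langevin simulations of lattice field theories. \emph{Phys. Rev. D} 32:2736--2747, 1985.

\bibitem{BW} D.~Belius and W.~Wu. Maximum of the Ginzburg--Landau fields. \emph{Ann. Probab.} 48:2647--2679, 2020.

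\bibitem{BMN} J.~Ben-Artzi, D.~Marahrens and S.~Neukamm. Moment bounds on the corrector of stochastic homogenization of non-symmetric elliptic finite difference equations. \emph{Comm. Partial Differential Equations} 42:179--234, 2017. arXiv:1407.6984.

\bibitem{BSW} M.~Biskup, M.~Salvi and T.~Wolff. A central limit theorem for the effective conductance: linear boundary data and small ellipticity contrasts. \emph{Comm. Math. Phys.} 328:701--731, 2014.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22:366--389, 1976.

\bibitem{BLL} H.~J. Brascamp, E.~H. Lieb and J.~L. Lebowitz. The statistical mechanics of anharmonic lattices. \emph{Bull. Inst. Internat. Statist.} 46:393--404, 1975.

\bibitem{BCS} S.~Buchholz, C.~Cotar and F.~Schweiger. Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian free field. arXiv:2608.14526, 2026.

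\bibitem{CF} J.~G. Conlon and A.~Fahim. Long range correlation inequalities for massless Euclidean fields. \emph{Illinois J. Math.} 59:143--187, 2015.

\bibitem{CS} J.~G. Conlon and T.~Spencer. A strong central limit theorem for a class of random surfaces. \emph{Comm. Math. Phys.} 325:1--15, 2014.

\bibitem{FS} T.~Funaki and H.~Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185:1--36, 1997.

\bibitem{GOS} G.~Giacomin, S.~Olla and H.~Spohn. Equilibrium fluctuations for $\nabla\phi$ interface model. \emph{Ann. Probab.} 29:1138--1172, 2001.

\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Me} N.~G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17:189--206, 1963.

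\bibitem{Mi} J.~Miller. Fluctuations for the Ginzburg--Landau $\nabla\phi$ interface model on a bounded domain. \emph{Comm. Math. Phys.} 308:591--639, 2011.

\bibitem{Min} G.~J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29:341--346, 1962.

\bibitem{NS} A.~Naddaf and T.~Spencer. On homogenization and scaling limit of some gradient perturbations of a massless free field. \emph{Comm. Math. Phys.} 183:55--84, 1997.

\bibitem{NS2} A.~Naddaf and T.~Spencer. Estimates on the variance of some homogenization problems. Unpublished manuscript, 1998.

\bibitem{Pr} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34:335--343, 1973.

\bibitem{Wu} W.~Wu. Local central limit theorem for gradient field models. arXiv:2202.13578, 2022.

\end{thebibliography}

\end{document}
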